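\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\def\RR{{\mathbf R}}
\def\QQ{{\mathbf Q}}
\def\ZZ{{\mathbf Z}}
\def\FF{{\mathbf F}}
\def\PP{{\mathbf P}}
\def\Af{{\mathbf A}}
\def\BB{{\mathbf B}}
\def\cO{\mathcal{O}}
\def\cN{\mathcal{N}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cQ{\mathcal{Q}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\dv}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{The non-nef locus and the ground field}
\author{Claude}
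\date{Autonomous unpublished manuscript}

\thanks{2020\,\emph{Mathematics Subject Classification}. Primary 14C20; Secondary 14E07, 03D35.}

\begin{abstract}
Musta\c{t}\u{a}'s description of the subvarieties contained in a non-nef locus assumes that the ground field is uncountable. We show that, in every characteristic, it holds precisely when the field has infinite transcendence degree over its prime field. The key ingredient is a converse to that description: the sets cut out on a subvariety by non-nef loci of big divisors are exactly the computable unions of closed subsets.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ and a smooth projective variety $X$ over it. Throughout, subsets of a variety are sets of closed points. The \emph{non-nef locus} of an $\RR$-divisor $D$ on $X$ is
$$\BB_-(D)=\bigcup_A\BB(D+A).$$
Here $\BB$ denotes the stable base locus, and $A$ runs over the ample $\RR$-divisors for which $D+A$ has rational coefficients. This is a countable union of closed subsets.

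The subvarieties that lie in $\BB_-(D)$ were described by Musta\c{t}\u{a} \cite[Theorem~6.2]{Mus} in positive characteristic, following \cite{Nak} and \cite{ELMNP} in characteristic zero. Let $D$ be a big divisor and $Z\subsetneq X$ an irreducible closed subset. The theorem states that, \emph{if $k$ is uncountable or $Z$ is a point}, the following conditions are equivalent:
\begin{enumerate}
\item[i)] $Z\not\subseteq\BB_-(D)$.
\item[ii)] For some divisor $G$ and all $m\geq 1$, we have $Z\not\subseteq\Bs|mD+G|$.
\item[iii)] The orders of vanishing along $Z$ of the non-empty systems $|mD|$ are bounded.
\item[iv)] The asymptotic order of vanishing $\ord_Z(\|D\|)$ is zero.
\item[v)] None of the asymptotic test ideals $\tau(\|mD\|)$ vanishes along $Z$.
\end{enumerate}
In characteristic zero one uses multiplier ideals in v). There is also a version for pseudo-effective $\RR$-divisors \cite[Theorem~7.2]{Mus}. The proof shows that over any $k$, conditions ii)--v) are equivalent and follow from i). The hypothesis is used only to get back to i).

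Later work has extended the theory to klt varieties \cite{CDB}, to strongly $F$-regular varieties \cite{Sat}, \cite{Mur}, and to mixed characteristic \cite{HLS}, \cite{Iwa}. These results identify $\BB_-(D)$ with a union of centers of valuations. Over a countable field, such a union might cover all closed points of $Z$ although no center contains $Z$. They therefore do not say whether the hypothesis can be removed. Our first result replaces it with the optimal one.

\medskip
\noindent{\bf Theorem A}.
Let $k$ be an algebraically closed field of any characteristic, $k_0\subseteq k$ a finitely generated subfield, and $d$ a positive integer.
\begin{enumerate}
\item[a)] If $\trdeg(k/k_0)\geq d$, then i)--v) are equivalent for all $X$, $Z$, $D$ defined over $k_0$ with $\dim(Z)=d$. The version for pseudo-effective $\RR$-divisors holds as well.
\item[b)] If $\trdeg(k/k_0)<d$, then there are a smooth projective variety $X$, a big divisor $D$ with integer coefficients, and a subvariety $Z\simeq\PP^d$, all defined over $k_0$, such that
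$$\ord_Z(\|D\|)=0\quad\text{and}\quad Z\subseteq\BB_-(D).$$
\end{enumerate}
In particular, i)--v) are equivalent for all $X$, $Z$, $D$ over $k$ if and only if $k$ has infinite transcendence degree over its prime field.
\medskip

Part a) is a short generic point argument (see Proposition~\ref{generic_point} below), and the substance is in b). For example, over $\overline{\QQ}$ or $\overline{\FF}_p$, the asymptotic order of vanishing of a big divisor can be zero along a smooth rational curve and positive at each of its points.

We deduce b) from a complete description of the sets of the form $\BB_-(D)\cap Z$. A \emph{presentation} of a subset $S\subseteq\PP^d$ consists of an element $c=(c_1,\ldots,c_e)\in k^e$ and a sequence $(\cF_j)_{j\geq 1}$ of finite subsets of $\ZZ[C_1,\ldots,C_e,t_0,\ldots,t_d]$, with elements homogeneous in $t$, such that
$$S=\bigcup_{j\geq 1}\{t\in\PP^d\mid f(c,t)=0\text{ for all }f\in\cF_j\}.$$
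Thus $S$ has a presentation exactly when it is a union of closed subsets defined over a single finitely generated field. A presentation is \emph{computable} if some algorithm produces $\cF_j$ from $j$. The following is our main result (see Theorem~\ref{realization} and Proposition~\ref{necessity} below).

\medskip
\noindent{\bf Theorem B}.
Let $Z\subseteq\PP^d$ be a projective variety over an algebraically closed field, and let $S$ be a subset of $Z$.
\begin{enumerate}
\item[a)] There are a smooth projective variety $X\supseteq Z$ and a big $\RR$-divisor $D$ on $X$ with $\BB_-(D)\cap Z=S$ if and only if $S$ has a presentation.
\item[b)] One can take $D$ with integer coefficients if and only if $S$ has a computable presentation.
\end{enumerate}
\medskip

Computability is necessary in b) because of the uniform global generation theorem of \cite{Mus}, which gives $\BB_-(D)=\bigcup_m\Bs|mD+G|$ for an explicit $G$. Theorem~B says that there is no other restriction.

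The closest earlier examples are the following. Lesieutre \cite{Les} found a big $\RR$-divisor whose non-nef locus is not closed, using an eigenvector for a sequence of Cremona transformations (see also \cite{Bay}). Over the algebraic closure of a finite field, there is a family with a line bundle that is nef on the generic fiber and on no closed fiber; this goes back to Monsky \cite{Mon} and Langer \cite{Lan}, see \cite[\S 5]{Kee}.

Like Lesieutre, we use a class that is contracted by a sequence of isomorphisms in codimension one. Ours are the covering involutions of a hypersurface of degree $(2,\ldots,2)$ in a product of projective lines, whose action on divisors was studied in \cite{CO} and \cite{FLT}. The order of vanishing of the class is given by a series along the orbit of a valuation, much like the canonical local heights in \cite{CS}. The new point is that for a suitable degenerate hypersurface, the orbit of a divisorial valuation can carry out any prescribed computation, and the series records which of the computed polynomials vanish at a given point. A periodic sequence of involutions gives a class with algebraic coefficients. We pass from there to integer coefficients with a variant of Cutkosky's projective bundles over abelian varieties \cite{Cut}.

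Here is the plan of the paper. In \S 2 we collect the facts we need on orders of vanishing and prove the first part of Theorem~A. Section~3 establishes the series formula. In \S 4 we set up a model of computation, and in \S 5 we realize it geometrically. Section~6 deals with projective bundles, and the last section completes the proofs of Theorems~A and~B.

\section{Asymptotic orders of vanishing and the ground field}

We work over an algebraically closed field $k$ of arbitrary characteristic. A divisor has integer coefficients unless we call it a $\QQ$-divisor or an $\RR$-divisor. An $\RR$-divisor is \emph{defined over} a subfield $k_0$ if it is a real combination of divisors defined over $k_0$.

Let $Y$ be a normal projective variety, $v$ a divisorial valuation of $k(Y)$, and $D$ an $\RR$-Cartier $\RR$-divisor. We put
$$o_v(D)=\inf\{v(\Gamma)\mid 0\leq\Gamma\sim_{\RR}D\},\qquad \sigma_v(D)=\sup_{A\ \text{ample}}o_v(D+A),$$
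with $\inf\emptyset=\infty$. The function $o_v$ is subadditive and vanishes on ample $\RR$-divisors. Hence $\sigma_v\leq o_v$, and $\sigma_v(D)=\lim_{\delta\to 0^+}o_v(D+\delta A)$ for each ample $A$. We have $\sigma_v(D)=0$ if $D$ is nef, and $\sigma_v(D)=\infty$ if $D$ is not pseudo-effective. When $Y$ is smooth and $v=\ord_Z$, we write $\sigma_Z$ for $\sigma_v$. This is the function of \cite{Nak} and \cite[\S 7]{Mus}, and $\sigma_Z(D)=\ord_Z(\|D\|)$ for big $D$. The following properties are standard.

\begin{lemma}\label{basic}
With the above notation, the following hold.
\begin{enumerate}
\item[i)] If $G$ is big, then $\sigma_v(D)=\lim_{\delta\to 0^+}o_v(D+\delta G)$.
\item[ii)] If $\pi\colon X\to Y$ is a birational morphism of normal projective varieties, then $\sigma_v(\pi^*D)=\sigma_v(D)$.
\item[iii)] If the numerical classes of $D_m$ converge to that of $D$, then $\sigma_v(D)\leq\liminf\sigma_v(D_m)$.
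\item[iv)] If $Y$ is smooth, $E$ is a prime divisor and $\mu=\sigma_E(D)<\infty$, then $\sigma_v(D-\mu E)=\sigma_v(D)-\mu\, v(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For i), write $G\sim_{\RR}A+\Gamma$ with $A$ ample and $\Gamma$ effective, and choose an ample $A'$ with $A'-G$ ample. Then
$$o_v(D+\delta A')\leq o_v(D+\delta G)\leq o_v(D+\delta A)+\delta v(\Gamma).$$
Since $o_v$ is unchanged by birational pull-back, ii) follows from i). For iii), note that if $A$ is ample, then so is $D+A-D_m$ for $m\gg 0$, hence $o_v(D+A)\leq\sigma_v(D_m)$.

For iv), let $\mu_\delta=o_{\ord_E}(D+\delta A)$. Every effective $\Gamma\sim_{\RR}D+\delta A$ contains $\mu_\delta E$, so
$$o_v(D+\delta A-\mu_\delta E)=o_v(D+\delta A)-\mu_\delta v(E).$$
Letting $\delta\to 0$ and using iii) gives the inequality ``$\leq$''. The other one is subadditivity.
\end{proof}

For a point $x$ of a smooth projective variety $X$, let $\cC_x$ be the set of numerical classes of $\RR$-divisors $D$ with $x\notin\BB_-(D)$. This is the closed convex cone generated by the effective divisors that miss $x$. In particular, it contains the nef classes, and $f^*\cC_{f(x)}\subseteq\cC_x$ for every morphism $f$.

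We use the following form of the results recalled in the Introduction. In positive characteristic, see \cite[Theorems~6.2 and~7.2]{Mus}, where the divisor $G$ is specified in the proof of the former. In characteristic zero, see \cite[\S 2]{ELMNP} and \cite[V.1.9]{Nak}.

\begin{theorem}\label{known}
Let $X$ be a smooth projective variety.
\begin{enumerate}
\item[i)] Let $Z\subsetneq X$ be irreducible and closed, and suppose that $k$ is uncountable or $Z$ is a point. If $D$ is a pseudo-effective $\RR$-divisor, then $Z\not\subseteq\BB_-(D)$ if and only if $\sigma_Z(D)=0$.
\item[ii)] If $D$ is a big divisor, $H$ is very ample, and $G=K_X+(\dim(X)+1)H$, then $\BB_-(D)=\bigcup_{m\geq 1}\Bs|mD+G|$.
\end{enumerate}
\end{theorem}

Suppose that $X$ and the $\RR$-divisor $D$ are defined over $k_0$. We can choose ample $\RR$-divisors $A_m$ with classes tending to zero, such that each $D+A_m$ is a rational combination of divisors defined over $k_0$. Then
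\begin{equation}\label{union}
\BB_-(D)=\bigcup_{m\geq 1}\BB(D+A_m),
\end{equation}
and each member of this union is cut out by equations over $k_0$. Base ideals commute with field extensions. Hence for an algebraically closed field $k'\supseteq k$, we have
\begin{equation}\label{base_change}
\BB_-(D_{k'})\cap X(k)=\BB_-(D)\quad\text{and}\quad\sigma_{Z_{k'}}(D_{k'})=\sigma_Z(D).
\end{equation}
The next proposition gives Theorem~A~a), since the remaining implications in \cite[Theorems~6.2 and~7.2]{Mus} do not use the hypothesis on $k$.

\begin{proposition}\label{generic_point}
The equivalence in Theorem~\ref{known}~i) holds whenever $X$, $Z$, and $D$ are defined over a subfield $k_0$ with $\trdeg(k/k_0)\geq\dim(Z)$.
\end{proposition}

\begin{proof}
Let $k'\supseteq k$ be uncountable and algebraically closed. By (\ref{base_change}) and Theorem~\ref{known}, it is enough to show that $Z\subseteq\BB_-(D)$ implies $Z_{k'}\subseteq\BB_-(D_{k'})$. The function field of the model of $Z$ over $k_0$ embeds in $k$ over $k_0$. This gives a point $z\in Z(k)$ such that every closed subset that is cut out by equations over $k_0$ and contains $z$ also contains $Z$. If $z\in\BB_-(D)$, then (\ref{union}) gives $Z\subseteq\BB(D+A_m)$ for some $m$, and this inclusion persists over $k'$.
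\end{proof}

\section{Orders of vanishing on Wehler hypersurfaces}

Fix $d\geq 1$, $r\geq 0$, and variables $x_1,\ldots,x_n$, with $n\geq 3$. Fix also disjoint subsets $J_1,\ldots,J_r$ of $\{1,\ldots,n\}$ with six elements each, called \emph{blocks}, and let $J$ be their union. The variable $x_i$ is \emph{multiplicative} if $i\in J$, and \emph{additive} otherwise. A Laurent monomial $\prod x_i^{e_i}$ is \emph{admissible} if
$$e_i\in\{0,1,2\}\text{ for }i\notin J,\qquad e_i\in\{-1,0,1\}\text{ for }i\in J,\qquad\sum_{i\in J_a}e_i\geq 0\text{ for all }a.$$
Let $V$ be the vector space whose basis consists of the admissible monomials and their products with one of $t_1,\ldots,t_d$. Multiplying by $\prod_{i\in J}x_i$ and homogenizing, we view $V$ as a space of sections of $\cO(1,2,\ldots,2)$ on $\PP^d\times(\PP^1)^n$. Let $|V|$ be the corresponding linear system, and put
$$B=\PP^1\times|V|\times\PP^d.$$
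We denote by $Y\subset B\times(\PP^1)^n$ the universal hypersurface. Its equation does not involve the first factor of $B$, whose coordinate we call $\epsilon$.

For each $i$, we write this equation as $F_2x_i^2+F_1x_i+F_0$. We denote by $\pi_i\colon Y\to B\times(\PP^1)^{n-1}$ the projection that forgets $x_i$, and by $I_i$ the common zero locus of $F_0,F_1,F_2$ in its target.

\begin{lemma}\label{geometry}
The hypersurface $Y$ is a normal variety. It has a projective resolution that is an isomorphism over the open subset $Y^\circ$ where no multiplicative coordinate is $0$ or $\infty$. For each $i$, the set $\pi_i^{-1}(I_i)$ has codimension at least two in $Y$, and exchanging the two roots of the equation in $x_i$ defines an automorphism $\iota_i$ of its complement.
\end{lemma}

\begin{proof}
Given a point of $(\PP^1)^n$, assign to each variable its smallest allowed exponent if the corresponding coordinate is $0$, and its largest one otherwise. The resulting section does not vanish at the point. The monomial is admissible if at most three coordinates in each block are $0$. Hence the base locus of $|V|$ has codimension at least four. Over its complement, $Y$ is the product of $\PP^1$ with a projective bundle. It follows that $Y$ is integral and regular in codimension one, and being a hypersurface, it is normal.

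To get the resolution, replace the factor $(\PP^1)^{6r}$ of multiplicative variables by a smooth projective toric modification on which the moving part of our monomial linear system is free, and take the universal member of this moving part.

Consider now a point of $\PP^d\times(\PP^1)^{n-1}$ at which at most two coordinates in each block are $0$. The above recipe gives an admissible monomial whatever allowed exponent we assign to $x_i$. Thus $F_0=F_1=F_2=0$ imposes three independent conditions on $V$ at such a point. The remaining points form a set of codimension at least three. Therefore $I_i$ has codimension at least three, and $\pi_i^{-1}(I_i)$ has codimension at least two. Away from $I_i$, the map $\pi_i$ is finite of degree two. Since $Y$ is normal, the field automorphism $x_i\mapsto -F_1/F_2-x_i$ acts regularly there.
\end{proof}

Let $\cN=\Pic(B\times(\PP^1)^n)_{\RR}$; we use the same notation for a class and for its restriction to $Y$. Let $H_i\in\cN$ be the class of $(x_i=\infty)$, and let $L$ be the pull-back of $\cO_B(0,1,1)$. Each $\theta\in\cN$ is the sum of a class from $B$ and of a combination $\sum_ia_i(\theta)H_i$. As in \cite{CO}, we consider the involutions $\rho_i$ of $\cN$ given by
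$$\rho_i(\theta)=\theta+a_i(\theta)R_i,\qquad\text{where}\quad R_i=L-2H_i+2\sum_{l\neq i}H_l.$$
For a divisorial valuation $v$ of $K=k(Y)$, we put
$$c_i(v)=\min\{v(F_0),v(F_1),v(F_2)\}\geq 0,$$
computed in a trivialization at the center of $v$.

\begin{lemma}\label{one_step}
If $v'=v\circ\iota_i^*$, then for every $\theta\in\cN$ we have
$$\sigma_v(\theta)=\sigma_{v'}(\rho_i\theta)-a_i(\theta)c_i(v).$$
\end{lemma}

\begin{proof}
Let $\Delta$ be the divisor $(x_i=\infty)$ on $Y$, so that $v(\Delta)=\max\{0,-v(x_i)\}$. Gauss's lemma for the quadratic polynomial with roots $x_i$ and $\iota_i^*x_i$ gives
\begin{equation}\label{gauss}
v(F_2)=c_i(v)+v(\Delta)+v'(\Delta).
\end{equation}
Put $a=a_i(\theta)$. Any $\RR$-divisor in the $\RR$-linear equivalence class $\theta$ can be written as $\Gamma=a\Delta+\pi_i^*\Gamma_0+\sum_l\lambda_l\dv(f_l)$, with $f_l\in K^*$. The $\RR$-Cartier $\RR$-divisor
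$$\Gamma'=a(\dv(F_2)-\Delta)+\pi_i^*\Gamma_0+\sum_l\lambda_l\dv(\iota_i^*f_l)$$
has class $\rho_i\theta$, and (\ref{gauss}) gives $v'(\Gamma')=v(\Gamma)+a\,c_i(v)$ for every $v$.

By Lemma~\ref{geometry}, the map $v\mapsto v'$ permutes the prime divisors on $Y$, and $c_i$ vanishes on them. Hence $\Gamma'$ is the birational transform of $\Gamma$, and $\Gamma\mapsto\Gamma'$ is a bijection between the effective members of $\theta$ and those of $\rho_i\theta$. This proves the formula with $o$ in place of $\sigma$. Apply it to $\theta+\delta A$, with $A\in\cN$ ample and integral. The class $\rho_iA$ is big, since $\iota_i$ is an isomorphism in codimension one, and we conclude by Lemma~\ref{basic}~i).
\end{proof}

We say that a sequence $(i_j)_{j\geq 1}$ in $\{1,\ldots,n\}$ is \emph{good} if $i_j\neq i_{j+1}$ for all $j$, and $i_j\neq i_{j+2}$ whenever $3$ divides $j$. Given such a sequence and a valuation $v$, we put $v_0=v$ and $v_j=v_{j-1}\circ\iota_{i_j}^*$.

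\begin{proposition}\label{series}
For every good sequence there are real numbers $w_j$, with $0<w_j\leq 2^{1-j/4}$, such that the classes $\theta_j=\sum_{l>j}w_lR_{i_l}$ have the following properties.
\begin{enumerate}
\item[i)] We have $\theta_j=\rho_{i_j}\theta_{j-1}$ and $a_{i_j}(\theta_j)=w_j=-a_{i_j}(\theta_{j-1})$.
\item[ii)] If $c_{i_j}(v_{j-1})$ grows at most linearly in $j$, then $\sigma_v(\theta_0)=\sum_{j\geq 1}w_jc_{i_j}(v_{j-1})$.
\item[iii)] If $\ell$ is a period of the sequence, then there is a real algebraic number $\lambda\in(0,1)$ such that $w_{j+\ell}=\lambda w_j$ for all $j$. Moreover, the $w_j$ and the coefficients of $\theta_0$ lie in $\QQ(\lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $m\geq 1$, put $\theta_{m,m}=\sum_lH_l$, and define for $j=m,\ldots,1$
$$w_{j,m}=a_{i_j}(\theta_{j,m}),\qquad\theta_{j-1,m}=\rho_{i_j}\theta_{j,m}=\theta_{j,m}+w_{j,m}R_{i_j}.$$
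We claim that $w_{j,m}\geq 1$, and that $a_l+a_{l'}\geq 0$ on $\theta_{j,m}$ for all $l\neq l'$. This is clear for $j=m$. If it holds for $j$, then the second assertion holds for $j-1$, because $a_l+a_{l'}\geq 0$ on each $R_i$. Since $a_{i_j}(\theta_{j-1,m})=-w_{j,m}$, we get
\begin{equation}\label{coefficients}
a_l(\theta_{j-1,m})\geq w_{j,m}\quad\text{for all }l\neq i_j.
\end{equation}
In particular $w_{j-1,m}\geq w_{j,m}$, which proves the claim. If $3$ divides $j$ and $j+2\leq m$, then (\ref{coefficients}) also gives
$$w_{j,m}=a_{i_j}(\theta_{j+1,m})+2w_{j+1,m}\geq 2w_{j+1,m}.$$
Hence $w_{j,m}\geq 2w_{j+4,m}$ whenever $j+4\leq m$. It follows that $w_{j,m}\leq 2^{1-j/4}w_{1,m}$, and that $w_{1,m}\to\infty$.

Along a subsequence of values of $m$, each $w_{j,m}/w_{1,m}$ has a limit $w_j$. By dominated convergence, $\theta_{j,m}/w_{1,m}\to\theta_j$, and i) follows. We have $1=w_1\geq w_2\geq\cdots\geq 0$. If some $w_j$ were zero, then $\theta_{j-1}=0$, hence $\theta_0=0$, contradicting $a_{i_1}(\theta_0)=-1$.

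Write $c_j=c_{i_j}(v_{j-1})$. Since $\theta_{m,m}$ is nef, Lemma~\ref{one_step} gives
$$\sigma_v(\theta_0)=\sum_{j\leq m}w_jc_j+\sigma_{v_m}(\theta_m)\geq\sum_{j\leq m}w_jc_j
\quad\text{and}\quad\sigma_v(\theta_{0,m})=\sum_{j\leq m}w_{j,m}c_j.$$
The first formula gives one inequality in ii). For the other, divide the second formula by $w_{1,m}$, and use Lemma~\ref{basic}~iii) and dominated convergence.

For iii), let $\Psi=\rho_{i_\ell}\cdots\rho_{i_1}$, and let $\cN^s$ be the space of those $\eta\in\cN$ with $\Psi^m\eta\to 0$. It contains $\theta_0$. A direct computation shows that each $\rho_i$ preserves the quadratic form
$$\Big(\sum_la_l\Big)^2-(n-2)\sum_la_l^2,$$
which therefore vanishes on $\cN^s$. If $\eta\in\cN^s$ and $\sum_la_l(\eta)=0$, then all $a_l(\eta)$ vanish, so that $\Psi\eta=\eta$ and $\eta=0$. Thus $\cN^s$ is a line. It is the full eigenspace of the integral matrix $\Psi$ for a real eigenvalue $\lambda$ with $|\lambda|<1$, hence it is defined over $\QQ(\lambda)$. The assertions now follow from i) and from $a_{i_1}(\theta_0)=-1$.
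\end{proof}

We rewrite the series in affine coordinates. Choose a basis element of $V$, and let $B^\circ\subset B$ be the affine space on which its coefficient is nonzero, $\epsilon\neq\infty$, and $t\in\Af^d$. Let $\Phi$ be the universal Laurent polynomial over $B^\circ$, normalized so that the chosen coefficient is $1$. With respect to one variable, we write
\begin{equation}\label{expansion}
\Phi=\alpha x_i^2+\beta x_i+\gamma\quad(i\notin J),\qquad\Phi=\alpha x_i+\beta+\gamma x_i^{-1}\quad(i\in J).
\end{equation}
In both cases the two roots satisfy $x_i+x_i'=-\beta/\alpha$ and $x_ix_i'=\gamma/\alpha$.

Let $x^{(0)}\in K^n$ be the tuple of coordinate functions. \emph{Step} $j$ produces $x^{(j)}$ from $x^{(j-1)}$ by replacing the entry of index $i_j$ with the other root. Thus $v_j(x_l)=v(x_l^{(j)})$. Evaluating the coefficients in (\ref{expansion}) for $i=i_j$ at $x^{(j-1)}$, we put
$$\kappa_j(v)=v(\alpha)\quad\text{if }i_j\notin J,\qquad\kappa_j(v)=\tfrac12v(\alpha\gamma)\quad\text{if }i_j\in J.$$

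\begin{corollary}\label{affine_series}
Suppose that $v$ is non-negative on $\cO(B^\circ)$ and on all $x_l^{(j)}$, and that the $\kappa_j(v)$ are bounded. Suppose also that for $l\in J$, the number $v(x_l^{(j)})$ is zero for $j=0$ and grows at most linearly in $j$. Then
$$\sigma_v(\theta_0)=\sum_{j\geq 1}w_j\kappa_j(v).$$
\end{corollary}

\begin{proof}
Fix $j$, and write $i=i_j$, $x=x^{(j-1)}$, and $x_i'=x_i^{(j)}$. On $B^\circ\times\Af^n$, the equation of $Y$ is $\Phi\cdot\prod_{l\in J}x_l$. Hence (\ref{gauss}) gives
$$c_i(v_{j-1})=v(\alpha)+\sum_{l\in J\smallsetminus\{i\}}v(x_l).$$
Here $v(\alpha)=\kappa_j(v)$ if $i\notin J$, and $v(\alpha)=\kappa_j(v)-\frac12v(x_ix_i')$ if $i\in J$. In particular, Proposition~\ref{series}~ii) applies. Let
$$h_j=\tfrac12\sum_{l\in J}a_l(\theta_j)\,v(x_l^{(j)}).$$
We have $a_l(\theta_{j-1})-a_l(\theta_j)=2w_j$ for $l\neq i$, and $a_i(\theta_j)=w_j=-a_i(\theta_{j-1})$. Therefore
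$$w_jc_i(v_{j-1})=w_j\kappa_j(v)+h_{j-1}-h_j.$$
Since $h_0=0$ and $h_j\to 0$, summing over $j$ gives the assertion.
\end{proof}

\section{Programs}

In this section we describe the computations that the involutions will perform. Fix a subfield $k_0\subseteq k$, and write $t=(t_1,\ldots,t_d)$.

A \emph{machine} has finitely many \emph{registers} and $r$ \emph{counters}. Each register holds an element of $k_0[t]$, initially $0$ or $1$. The counters hold non-negative integers $m_1,\ldots,m_r$, initially $0$. We put $\zeta_a=1$ if $m_a=0$, and $\zeta_a=0$ otherwise. There are three kinds of instructions.
\begin{enumerate}
\item[(I)] $y\leftarrow y+P$. Here $y$ is a register, and $P$ is a polynomial over $k_0$ in the other registers, the $\zeta_a$, and $t$. It has degree at most one in each register and in each $\zeta_a$, and total degree at most one in $t$.
\item[(II)] $m_a\leftarrow m_a+2b-1$, where $b$ is a register.
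\item[(III)] Print the content of a register $y$.
\end{enumerate}
A \emph{program} is an infinite sequence of instructions, taken from a finite set. We require that whenever an instruction (II) is executed, $b$ holds $0$ or $1$ and the counter stays non-negative.

\begin{proposition}\label{programs}
Let $c\in k_0^e$, and let $(f_j)_{j\geq 1}$ be a sequence in $\ZZ[C_1,\ldots,C_e,t]$. There is a program that prints all $f_j(c,t)$, and nothing else except possibly the constant $1$. If the sequence is computable, then the program can be taken periodic.
\end{proposition}

The proof combines three known devices: the evaluation of polynomials with three registers \cite{BC}, the universality of counter machines \cite{Min}, and the recording of a computation's history in order to make it reversible \cite{Ben}, \cite{Mor}.

\begin{proof}
Take registers $(y_1,y_2,y_3)$, with initial values $(0,0,1)$. For $i\neq l$, let $E_{il}(f)$ be the elementary matrix that adds $fy_l$ to $y_i$. We have $E_{il}(f+g)=E_{il}(f)E_{il}(g)$, and $E_{il}(fg)$ is the commutator of $E_{im}(f)$ and $E_{ml}(g)$ when $i,m,l$ are distinct. Hence $E_{13}(\pm f_j(c,t))$ can be written effectively as a product of matrices $E_{il}(\pm\mu)$, with $\mu\in\{1,c_1,\ldots,c_e,t_1,\ldots,t_d\}$. These are instructions of type (I). For $j=1,2,\ldots$ we apply $E_{13}(f_j(c,t))$, print $y_1$, and apply $E_{13}(-f_j(c,t))$. This gives an infinite word $\omega$ in a finite alphabet of instructions, and proves the first assertion.

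Suppose now that $(f_j)$ is computable, so that $\omega$ is computable. By Minsky's theorem that counter machines simulate Turing machines \cite[Chapters~11 and~14]{Min}, the word $\omega$ is written by an automaton of the following kind. It has a finite set of states $\cQ$, an initial state, and finitely many counters, which start at $0$ and never become negative. From the state $q$ it moves to a state $q'=\delta_\zeta(q)$, where $\zeta=(\zeta_a)$ records which counters are zero. On entering $q'$, it adds a vector of integers $\Delta(q')$ to the counters, and it writes the letter attached to $q'$, if there is one.

\smallskip
\noindent{\bf Claim}. We may assume that every $\delta_\zeta$ is a permutation of $\cQ$.
\smallskip

To see this, let $\cQ=\{1,\ldots,M\}$. Add two counters $h,h'$, and new states $q^*$, $q^{**}$, and $(q,l)$, for $q\in\cQ$ and $l\in\ZZ/M\ZZ$. Entering these states has the sole effect of adding to $(h,h')$ the vectors $(-1,M)$, $(0,q)$, and $(1,-1)$, respectively. Replace the old transitions by the following ones, in which $\zeta$ refers to the old counters:
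\begin{itemize}
\item From $q$ when $h'=0$, and from $q^*$ when $h'>0$, go to $q^*$ if $h>0$ and to $q^{**}$ if $h=0$.
\item From $q^{**}$ when $h=0$, go to $(\delta_\zeta(q),q-1)$.
\item From $(q,l)$ when $h>0$ and $h'>0$, go to $(q,l-1)$.
\item From $(q,0)$ when $h'=0$, go to $q$.
\end{itemize}
Starting at $q$ with $(h,h')=(m,0)$, we reach $q^{**}$ with $(h,h')=(0,Mm+q)$. After that, the congruence $l\equiv h'\pmod M$ holds in each state $(q',l)$. Hence we arrive at $q'=\delta_\zeta(q)$ with $(h,h')=(Mm+q,0)$. The new automaton therefore also writes $\omega$.

Fix the set of counters that are zero. Then each state has at most one predecessor: for $q^*$ and $q^{**}$ it is determined by whether $h'=0$, and for $(q,l)$ by whether $h=0$. The partially defined transition maps are thus injective, and we extend them to permutations. This proves the claim.

We now describe one period of the program, which simulates one move of the automaton. We use registers $z_q$, holding $1$ if $q$ is the current state and $0$ otherwise, and auxiliary registers $z_q'$, $b$, $y_0$, holding $0$. Our counters hold twice the values of those of the automaton. For $\eta\in\{0,1\}^r$, let $\chi_\eta$ be the multilinear polynomial in the $\zeta_a$ that equals $1$ at $\eta$ and $0$ at the other points of $\{0,1\}^r$.
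\begin{enumerate}
\item[1)] Update the state, by performing each of the following in turn for all $q$:
$$z_q'\leftarrow z_q'+\sum_\eta\chi_\eta z_{\delta_\eta^{-1}(q)},\qquad z_q\leftarrow z_q-\sum_\eta\chi_\eta z'_{\delta_\eta(q)},$$
$$z_q\leftarrow z_q+z_q',\qquad z_q'\leftarrow z_q'-z_q.$$
\item[2)] Let $M_0$ bound all $|\Delta_a(q)|$. For each $a$ and for $l=1,\ldots,2M_0$, add to $b$ the sum of the $z_q$ with $l\leq M_0+\Delta_a(q)$, execute $m_a\leftarrow m_a+2b-1$, and subtract the same sum from $b$. In the state $q$ this adds $2\Delta_a(q)$ to $m_a$. All increments come first, so the counter stays non-negative.
\item[3)] For each letter $E_{il}(\pm\mu)$, execute $y_i\leftarrow y_i\pm\mu y_l\sum z_q$, the sum being over the states that carry this letter.
\item[4)] Let $z$ be the sum of the $z_q$ over the states that carry the letter ``print $y_1$''. Add $zy_1+1-z$ to $y_0$, print $y_0$, and subtract the same expression from $y_0$.
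\end{enumerate}
Repeating this list gives the required periodic program.
\end{proof}

\section{The non-nef locus attached to a program}

The following is our main technical result.

\begin{theorem}\label{simulation}
Consider a program over $k_0$ that prints only nonzero polynomials $P_1,P_2,\ldots$. There are a smooth projective variety $X$, a closed embedding $\PP^d\subset X$, and a pseudo-effective $\RR$-divisor $\Theta$ on $X$, all defined over $k_0$, such that
$$\BB_-(\Theta)\cap\Af^d=\bigcup_\nu\{P_\nu=0\}.$$
If the program is periodic, then $\Theta$ can be taken with algebraic coefficients.
\end{theorem}

We first translate the program into the setting of \S 3. We take an additive variable for each register, and one more, $y_*$, regarded as a register that always holds $0$. We take a block of multiplicative variables for each of the $r$ counters. A \emph{gate} is a pair consisting of a variable, its \emph{target}, and a Laurent polynomial with coefficients in $k_0[\epsilon,t]$. We replace each instruction by a list of gates, as follows.
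\begin{enumerate}
\item[(I)] For $y\leftarrow y+P$, the list is $(y,\,y^2)$, $(y,\,y^2-y\widetilde P)$. Here $\widetilde P$ is obtained from $P$ by substituting for each $\zeta_a$ one of the variables in the block $J_a$.
\item[(II)] For $m_a\leftarrow m_a+2b-1$, let $u_1,\ldots,u_6$ be the variables in $J_a$, and put
$$b_+=b^2+\epsilon,\qquad b_-=(1-b)^2+\epsilon,\qquad U_l=b_+\frac{u_l}{u_6}+b_-\frac{u_6}{u_l}.$$
The list is $(u_1,U_1),\ldots,(u_5,U_5),(u_6,U_1)$.
\item[(III)] For printing $y$, there is the single gate $(y_*,\,(y^2+\epsilon)y_*^2)$.
\end{enumerate}
We obtain a sequence of gates $g_1,g_2,\ldots$. We label each by the parity of its position, so that consecutive gates are distinct. Let $\cG$ be the finite set of labeled gates that occur, and let $G_g$ be the Laurent polynomial of $g\in\cG$. For each $g\in\cG$ we introduce a further additive variable $s_g$, its \emph{switch}. This completes the list of variables. We put
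$$\Phi_0=\sum_{g\in\cG}(s_g^2-s_g)+\epsilon^N\sum_{g\in\cG}s_gG_g,\qquad\text{where}\quad N=6r+3.$$
All monomials that occur are admissible, and $\Phi_0\in V[\epsilon]$. We normalize $\Phi$ using the basis element $s_{g_1}^2$.

Each gate in the sequence contributes three steps: its switch, its target, and its switch again. The resulting sequence $(i_j)$ is good. Let $w_j$ and $\theta_0$ be given by Proposition~\ref{series}. Finally, let $x^0\in k_0^n$ be the point at which the switches are $0$, the multiplicative variables are $1$, and the registers have their initial values. Note that $\Phi_0$ vanishes at $x^0$, for all $\epsilon$ and $t$.

\begin{lemma}\label{orbit}
Let $v$ be a $\ZZ$-valued divisorial valuation of $K$, with $v(\epsilon)=1$ and $v(t_l)\geq 0$ for all $l$. Suppose that $v$ is at least $2N$ on the coefficients of $\Phi-\Phi_0$ and on all $x_l-x_l^0$. Then the hypotheses of Corollary~\ref{affine_series} hold, and
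$$\kappa_j(v)=\begin{cases}
0&\text{at a switch step},\\
N&\text{at a target step of type {\rm (I)}},\\
N+\frac12&\text{at a target step of type {\rm (II)}},\\
N+\min\{1,v(P_\nu)\}&\text{at the target step that prints }P_\nu.
\end{cases}$$
\end{lemma}

\begin{proof}
We write $O(\epsilon^m)$ for an element of $K$ of valuation at least $m$. Call a tuple in $K^n$ \emph{balanced} if its entries have non-negative valuations, and within each block these differ by at most one. At a balanced tuple, every admissible monomial is $O(\epsilon^{-3r})$. Indeed, in each block the exponents have non-negative sum, and at most three of them are $-1$.

We say that a tuple \emph{encodes} a state of the machine if
\begin{itemize}
\item each switch is $O(\epsilon^{3r+3})$;
\item each register variable equals the content of that register, up to $O(\epsilon)$;
\item each variable in $J_a$ is of the form $\epsilon^{m_a}(1+O(\epsilon))$.
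\end{itemize}
The tuple $x^{(0)}$ encodes the initial state. We show that the steps belonging to an instruction turn an encoding of the state before it into an encoding of the state after it, passing only through balanced tuples, and we compute $\kappa_j(v)$ along the way. This proves the lemma, since the counters grow at most linearly.

Consider first a step in a switch $s_g$, at a balanced tuple. In (\ref{expansion}) we have $\alpha=1+O(\epsilon^{3r+3})$ and $\beta=-1+O(\epsilon^{3r+3})$, because $N-3r=3r+3$. Hence $\kappa_j(v)=0$ and
$$s_g'=1-s_g+O(\epsilon^{3r+3}).$$
Thus, up to $O(\epsilon^{3r+3})$, the first step of a gate $g$ sets $s_g$ to $1$, the third step sets it back to $0$, and the other switches stay $0$.

At the second step, the terms of $\Phi$ that involve the target are therefore those of $\epsilon^NG_g$, together with admissible monomials whose coefficients are $O(\epsilon^{N+3r+3})$. It follows that we may compute with $\epsilon^NG_g$ in place of $\Phi$, with the following errors. For an additive target, the errors in $\alpha$ and $\beta$ are $O(\epsilon^{N+3})$. For a multiplicative target $u$, the errors in $\alpha u$ and $\gamma/u$ are $O(\epsilon^{N+3})$. We treat the three types in turn.

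\emph{Type} (I). For both gates, $\alpha=\epsilon^N(1+O(\epsilon^3))$, so $\kappa_j(v)=N$. Up to $O(\epsilon^3)$, the first gate changes $y$ to $-y$, and the second changes this to $y+\widetilde P$. A variable in $J_a$ equals $\zeta_a+O(\epsilon)$. Hence $\widetilde P$ equals the current value of $P$ up to $O(\epsilon)$, as required.

\emph{Type} (II). Write $f\approx f'$ if $f/f'=1+O(\epsilon)$. If the register $b$ holds $1$, then $b_+\approx 1$ and $b_-\approx\epsilon$. If it holds $0$, then $b_+\approx\epsilon$ and $b_-\approx 1$. In both cases
$$b_+b_-\approx\epsilon\quad\text{and}\quad b_-/b_+\approx\epsilon^{m'-m},$$
where $m$ and $m'=m\pm 1$ are the old and new values of the counter. At a balanced tuple, the two summands of $U_l$ have valuation at most two. Hence $\alpha u$ and $\gamma/u$ agree, in the sense of $\approx$, with $\epsilon^N$ times these summands. This gives $v(\alpha\gamma)=2N+1$. For the first five gates it also gives
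$$u_l'\approx\frac{b_-}{b_+}\cdot\frac{u_6^2}{u_l}\approx\epsilon^{m'},$$
and for the last one
$$u_6'\approx\frac{b_+}{b_-}\cdot\frac{(u_1')^2}{u_6}\approx\epsilon^{m'}.$$
Since $m,m'\geq 0$, all intermediate tuples are balanced.

\emph{Type} (III). We have $y=P_\nu+O(\epsilon)$. If $v(P_\nu)=0$, then $v(y^2+\epsilon)=0$. Otherwise $v(y^2)\geq 2$, and $v(y^2+\epsilon)=1$. Since
$$\alpha=\epsilon^N(y^2+\epsilon+O(\epsilon^3))\quad\text{and}\quad\beta=O(\epsilon^{N+3}),$$
we get the stated value of $\kappa_j(v)$. In both cases $y_*'=-y_*+O(\epsilon^2)$, so the encoded state does not change.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simulation}]
The map $(\epsilon,t)\mapsto(\epsilon,[\Phi_0],t,x^0)$ identifies $\Af^1\times\PP^d$ with a locally closed subvariety $\Sigma$ of $Y^\circ$. We view $\Sigma$ in the resolution given by Lemma~\ref{geometry}, and blow up the subvariety $\Sigma\cap\{\epsilon=0\}\simeq\PP^d$. The strict transform of $\Sigma$ is isomorphic to $\Sigma$, so we can repeat this operation. Let $X$ be the result of $2N$ such blow-ups, $\pi\colon X\to Y$ the induced morphism, and $E$ the last exceptional divisor. We identify $\PP^d$ with the locus $\epsilon=0$ in the last strict transform of $\Sigma$; it lies in $E$. The variety $X$ is smooth and projective, and the whole construction is defined over $k_0$.

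Let $z\in\Af^d\subset\PP^d$. At $\pi(z)$, choose a regular system of parameters
$$\epsilon,\ t_1-z_1,\ldots,t_d-z_d,\ \eta_1,\ldots,\eta_s$$
such that the $\eta_l$ generate the ideal of $\Sigma$. Replacing each $\eta_l$ by $\eta_l/\epsilon^{2N}$ gives a regular system of parameters of $\cO_{X,z}$, in which $E$ has equation $\epsilon$. The coefficients of $\Phi-\Phi_0$ and the functions $x_l-x_l^0$ vanish on $\Sigma$, hence they are divisible by $\epsilon^{2N}$ in $\cO_{X,z}$. Therefore Lemma~\ref{orbit} applies to both $\ord_E$ and $\ord_z$.

Since $P_\nu\neq 0$ and $\PP^d\subseteq E$, we have $\ord_E(P_\nu)=0$ for all $\nu$. Let $j(\nu)$ be the step that prints $P_\nu$. Corollary~\ref{affine_series} and Lemma~\ref{basic}~ii) give
$$\mu:=\sigma_E(\pi^*\theta_0)=\sum_{j\geq 1}w_j\kappa_j(\ord_E)<\infty
\quad\text{and}\quad
\sigma_z(\pi^*\theta_0)=\mu+\sum_{\nu:\,P_\nu(z)=0}w_{j(\nu)}.$$
Represent $\theta_0$ by a combination of coordinate hyperplanes, and put $\Theta=\pi^*\theta_0-\mu E$. By Lemma~\ref{basic}~iv),
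$$\sigma_z(\Theta)=\sum_{\nu:\,P_\nu(z)=0}w_{j(\nu)}.$$
This number is finite, so $\Theta$ is pseudo-effective. As all $w_j$ are positive, Theorem~\ref{known}~i) shows that $z\in\BB_-(\Theta)$ if and only if some $P_\nu$ vanishes at $z$.

If the program is periodic, then the sequences $(i_j)$ and $(\kappa_j(\ord_E))$ have a common period $\ell$. With $\lambda$ as in Proposition~\ref{series}~iii), we get
$$\mu=\frac{1}{1-\lambda}\sum_{j=1}^{\ell}w_j\kappa_j(\ord_E)\in\QQ(\lambda).$$
Hence $\Theta$ has algebraic coefficients.
\end{proof}

\section{Non-nef loci on split projective bundles}

We now use one projective bundle to intersect several non-nef loci, to make the divisor big, and to pass from algebraic to integer coefficients. We start with a standard computation (compare \cite{Cut} and \cite[IV.2]{Nak}).

Let $L_0,\ldots,L_s$ be divisors on a smooth projective variety $W$. Let $\pi\colon X=\PP(\bigoplus_i\cO_W(L_i))\to W$ be the bundle of one-dimensional quotients, with tautological divisor $\xi$ and homogeneous coordinates $y_i\in H^0(X,\cO_X(\xi-\pi^*L_i))$.

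\begin{lemma}\label{bundle}
Let $\Xi$ be an $\RR$-divisor on $W$, and put $D=\xi+\pi^*\Xi$. For $x\in X$, we have $D\in\cC_x$ if and only if $\Xi+\Lambda\in\cC_{\pi(x)}$ for some convex combination $\Lambda$ of those $L_i$ with $y_i(x)\neq 0$. If $\Xi+L_0$ is ample, then $D$ is big.
\end{lemma}

\begin{proof}
If $\Lambda=\sum\tau_iL_i$ is as in the statement, then $D\sim_{\RR}\pi^*(\Xi+\Lambda)+\sum\tau_i\dv(y_i)$ lies in $\cC_x$.

For the converse, choose $A$ on $W$ such that $D+\pi^*A$ is ample. Choose $\QQ$-divisors $\Xi_m$ converging to $\Xi$, and so close to $\Xi+\frac1mA$ that $\xi+\pi^*\Xi_m-(1-\frac1m)D$ is ample. If $D\in\cC_x$, then some multiple of $\xi+\pi^*\Xi_m$ has a section that does not vanish at $x$. This section is a sum of monomials in the $y_i$, whose coefficients are sections on $W$, and one of the summands does not vanish at $x$. Hence $\pi(x)\notin\BB(\Xi_m+\Lambda_m)$ for a convex combination $\Lambda_m$ of the $L_i$ with $y_i(x)\neq 0$. Since $\cC_{\pi(x)}$ is closed, a limit point of the $\Lambda_m$ has the required property.

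The last assertion follows by taking $\delta>0$ small in
\[D\sim_{\RR}\delta(D+\pi^*A)+(1-\delta)\dv(y_0)+\pi^*\big((1-\delta)(\Xi+L_0)-\delta A\big).\qedhere\]
\end{proof}

We write $Q\succeq 0$ if $Q$ is a positive semidefinite real symmetric matrix.

\begin{lemma}\label{matrices}
Let $\alpha=(\alpha_1,\ldots,\alpha_e)\in\RR^e$ be nonzero. There are a matrix $Q_0\succeq 0$ and a symmetric matrix $Q(y)$ of linear forms on $\RR^e$ with integer coefficients, such that $Q_0+Q(\alpha)\succeq 0$, and such that $Q_0+Q(y)\succeq 0$ implies $y\in\RR\alpha$. If the $\alpha_l$ form a $\QQ$-basis of a number field, then we can take $Q_0=0$.
\end{lemma}

\begin{proof}
In general, we take
$$Q_0+Q(y)=\begin{pmatrix}1&y^{T}\\ y&\alpha\alpha^{T}\end{pmatrix}.$$
This is semidefinite for $y=0$ and for $y=\alpha$. If it is semidefinite and $u\perp\alpha$, then the isotropic vector $(0,u)$ lies in its kernel, so that $u\perp y$.

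Suppose that the $\alpha_l$ form a basis of a number field $F\subset\RR$. Write $F\otimes_{\QQ}\RR=\RR\times F'$, where the first factor corresponds to the given embedding. Let $\ell_y$ be the linear form on $F\otimes_{\QQ}\RR$ with $\ell_y(\alpha_l\otimes 1)=y_l$; thus $\ell_\alpha$ is the first projection. Choose $f\in F$ positive in the given embedding and negative in all other real embeddings. Let $Q(y)$ be the matrix of the quadratic form
$$(u,u')\longmapsto\ell_y(u^2+fu'^2)$$
in a $\QQ$-basis of $F^2$, with denominators cleared. As $u,u'$ vary in $F\otimes_{\QQ}\RR$, the element $u^2+fu'^2$ runs over $\RR_{\geq 0}\times F'$. Hence $Q(y)\succeq 0$ if and only if $\ell_y$ is a non-negative multiple of $\ell_\alpha$.
\end{proof}

Fix an elliptic curve $C$ over the prime field, and let $p_i\colon C^g\to C$ be the projections. To a real symmetric $g\times g$ matrix $Q$ we attach the $\RR$-divisor
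$$D_Q=\sum_iQ_{ii}\,p_i^*[0]+\sum_{i<j}Q_{ij}\big((p_i+p_j)^*[0]-p_i^*[0]-p_j^*[0]\big).$$
Let $u\in\ZZ^g$. By the theorem of the cube, $D_{uu^T}$ is numerically equivalent to $(\sum u_ip_i)^*[0]$, and the pull-back of $D_Q$ by $u\colon C\to C^g$ has degree $u^TQu$. It follows that $D_Q$ is nef if $Q\succeq 0$, and that $0\in\BB_-(D_Q)$ otherwise.

\begin{proposition}\label{join}
Consider finitely many smooth projective varieties $X_\nu\supseteq\PP^d$, with $\RR$-divisors $\Theta_\nu$ on them, and hyperplanes $T_\nu\subset\PP^d$ with $\bigcap_\nu T_\nu=\emptyset$, all defined over $k_0$. There are a smooth projective variety $X\supsetneq\PP^d$ and a big $\RR$-divisor $D$ on $X$, defined over $k_0$, such that
$$\BB_-(D)\cap\PP^d=\bigcap_\nu\big(T_\nu\cup(\BB_-(\Theta_\nu)\cap\PP^d)\big).$$
If all $\Theta_\nu$ have algebraic coefficients, then $D$ can be taken with integer coefficients.
\end{proposition}

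\begin{proof}
We omit pull-backs from the factors of a product. Fix $\nu$. After multiplying $\Theta_\nu$ by a positive integer, we can write $\Theta_\nu=\sum_{l=1}^e\alpha_l\Gamma_l$, with $\alpha_1=1$ and with divisors $\Gamma_l$, possibly zero, defined over $k_0$. In the algebraic case we take the $\alpha_l$ to be a basis of a number field. Let $Q_0$ and $Q(y)$ be the matrices in Lemma~\ref{matrices}, say of size $g$, and put
$$W_\nu=X_\nu\times C^g,\qquad\Xi_\nu=D_{Q_0},\qquad\Lambda_\nu(y)=\sum_ly_l\Gamma_l+D_{Q(y)}.$$
Note that $\Xi_\nu$ is nef, and that it is zero in the algebraic case. Choose a finite set $\Pi_\nu\subset\{y\in\ZZ^e\mid y_1=1\}$ whose convex hull contains $\alpha$. For $z\in X_\nu$ we have the following.
\begin{enumerate}
\item[(a)] If $\Theta_\nu\in\cC_z$, then $\Xi_\nu+\Lambda_\nu(\alpha)\in\cC_{(z,0)}$.
\item[(b)] If $\Xi_\nu+\tau\Lambda_\nu(y)\in\cC_{(z,0)}$ for some $\tau>0$ and some $y$ with $y_1=1$, then $\Theta_\nu\in\cC_z$.
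\end{enumerate}
Indeed, (a) holds because $D_{Q_0+Q(\alpha)}$ is nef. In (b), restricting to $\{z\}\times C^g$ gives $Q_0+Q(\tau y)\succeq 0$, hence $y=\alpha$. We then restrict to $X_\nu\times\{0\}$.

Let $W=\prod_\nu W_\nu$ and $\Xi=\sum_\nu\Xi_\nu$. Let $X$ be the projective bundle over $W$ formed with an ample divisor $L_0$ defined over $k_0$ and with the divisors $\Lambda_\nu(y)$, for all $\nu$ and all $y\in\Pi_\nu$. The $\RR$-divisor $D=\xi+\pi^*\Xi$ is big by Lemma~\ref{bundle}, and it equals $\xi$ in the algebraic case.

Embed $\PP^d$ in $W$ by $z\mapsto((z,0))_\nu$. To lift this embedding to $X$, we need a surjection from the restriction of our vector bundle onto some $\cO_{\PP^d}(M)$. Take $M\gg 0$. On the summand corresponding to $L_0$ use the zero map, and on the one corresponding to $\Lambda_\nu(y)$ use the appropriate positive power of an equation of $T_\nu$. This is surjective since $\bigcap_\nu T_\nu=\emptyset$.

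The coordinates that do not vanish at $z\in\PP^d\subset X$ are exactly those indexed by the sets $\Pi_\nu$ with $z\notin T_\nu$. If $z\notin T_\nu$ and $\Theta_\nu\in\cC_z$ for some $\nu$, then $D\in\cC_z$ by Lemma~\ref{bundle}, by (a), and by the nefness of the other $\Xi_{\nu'}$. Conversely, suppose that $D\in\cC_z$. Lemma~\ref{bundle} gives a class $\Xi+\sum_\nu\tau_\nu\Lambda_\nu(y^{\nu})$ in $\cC_{\pi(z)}$, where $y^{\nu}$ lies in the convex hull of $\Pi_\nu$, and $\tau_\nu>0$ for some $\nu$ with $z\notin T_\nu$. Restricting to the copy of $W_\nu$ through $\pi(z)$ and using (b), we get $\Theta_\nu\in\cC_z$.
\end{proof}

\section{The non-nef loci of big divisors}

In this section we complete the proofs of Theorems~A and~B. We begin with the ``if'' assertions in Theorem~B. For these it is enough to treat $Z=\PP^d$, with $d\geq 1$.

\begin{theorem}\label{realization}
Suppose that $S\subseteq\PP^d$ has a presentation $(c,(\cF_j))$, and let $k_0\subseteq k$ be the field generated by $c$. There are a smooth projective variety $X\supsetneq\PP^d$ and a big $\RR$-divisor $D$ on $X$, defined over $k_0$, with $\BB_-(D)\cap\PP^d=S$. If the presentation is computable, then $D$ can be taken with integer coefficients.
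\end{theorem}

\begin{proof}
Let $W_j$ be the closed subset defined by $\cF_j$. If some $W_j$ is $\PP^d$, let $X$ be the blow-up of $\PP^{d+1}$ at a rational point, and let $D$ be the sum of the exceptional divisor $\PP^d$ and the pull-back of a hyperplane. From now on we assume that all $W_j$ are proper subsets. We reindex them so that each is repeated $d+1$ times in a row.

We choose inductively polynomials $f_j\in\ZZ[C,t_0,\ldots,t_d]$, homogeneous in $t$, such that $f_j(c,t)$ is nonzero, its zero locus $Z_j$ contains $W_j$, and
\begin{equation}\label{general_position}
\dim\Big(\bigcap_{i\in I}Z_i\smallsetminus\bigcup_{i\leq j}W_i\Big)\leq d-|I|\quad\text{for all }I\subseteq\{1,\ldots,j\}.
\end{equation}
Here a negative bound means that the set is empty. To find $f_j$, consider the finitely many irreducible components of the sets $\bigcap_{i\in I}Z_i$, for $I\subseteq\{1,\ldots,j-1\}$, that are not contained in $W_j$; the case $I=\emptyset$ gives $\PP^d$. By homogeneous prime avoidance, some form over $k_0$ vanishes on $W_j$ and on none of these components. We then clear denominators.

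If the presentation is computable, then we can make $(f_j)$ computable, by taking each time the first suitable polynomial in a fixed enumeration. Indeed, membership in the kernel of $\ZZ[C]\to k$ is decidable, so the conditions on $f_j$ can be decided by elimination theory.

For $0\leq a\leq d$, let $S_a$ be the union of the $Z_j$ with $j\equiv a\pmod{d+1}$. Each $S_a$ contains $S$. A point that lies in all $S_a$ lies in $Z_j$ for $d+1$ distinct values of $j$, hence it lies in $S$ by (\ref{general_position}). If $T_l$ denotes the hyperplane $t_l=0$, we conclude that
$$S=\bigcap_{a=0}^dS_a=\bigcap_{a,l=0}^d(T_l\cup S_a).$$
For each pair $(a,l)$, apply Proposition~\ref{programs} and Theorem~\ref{simulation} to the $f_j$ with $j\equiv a$, dehomogenized with respect to $t_l$. We obtain $X_{a,l}\supseteq\PP^d$ and $\Theta_{a,l}$, such that $\BB_-(\Theta_{a,l})\cap\PP^d$ agrees with $S_a$ outside $T_l$. In the computable case, $\Theta_{a,l}$ has algebraic coefficients. Proposition~\ref{join} now gives $X$ and $D$.
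\end{proof}

\begin{proposition}\label{necessity}
Let $Z\subseteq\PP^d$ be a projective variety, embedded also in a smooth projective variety $X$. If $D$ is a big $\RR$-divisor on $X$, then $\BB_-(D)\cap Z$ has a presentation. If $D$ has integer coefficients, then it has a computable one.
\end{proposition}

\begin{proof}
All data, including the two embeddings of $Z$, are defined over a finitely generated field $k_0$. The first assertion follows from (\ref{union}). If $D$ has integer coefficients, then Theorem~\ref{known}~ii) gives a divisor $G$, which we may assume to be defined over $k_0$, with
$$\BB_-(D)\cap Z=\bigcup_{m\geq 1}\big(\Bs|mD+G|\cap Z\big).$$
Gr\"obner basis computations over $k_0$ produce from $m$ a basis of $H^0(X,\cO_X(mD+G))$, and then equations for $\Bs|mD+G|\cap Z$ in $\PP^d$.
\end{proof}

This proves Theorem~B.

\begin{proof}[Proof of Theorem A]
Part a) was proved in \S 2. For b), let $k'\supseteq k$ be uncountable and algebraically closed, and let $S\subset\PP^d(k')$ be the union of all hypersurfaces defined over $k_0$. Choose generators $c$ of $k_0$. Listing all $f\in\ZZ[C,t]$ that are homogeneous in $t$ and satisfy $f(c,t)\neq 0$ gives a computable presentation of $S$. Theorem~\ref{realization}, applied over $k'$, gives $Z=\PP^d\subsetneq X$ and a big divisor $D$, defined over $k_0$, with
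$$\BB_-(D_{k'})\cap Z_{k'}=S.$$
Since $S\neq\PP^d(k')$, Theorem~\ref{known} and (\ref{base_change}) give $\ord_Z(\|D\|)=0$. On the other hand, $\trdeg(k/k_0)<d$ implies that every point of $\PP^d(k)$ lies in $S$. Hence $Z\subseteq\BB_-(D)$ over $k$, again by (\ref{base_change}).

For the last assertion, note that every triple $(X,Z,D)$ is defined over a finitely generated field. If $k$ has infinite transcendence degree, then a) always applies. Otherwise, we apply b) to the prime field, with $d$ larger than the transcendence degree of $k$.
\end{proof}

\begin{remark}
The failure in Theorem~A~b) also occurs for prime divisors. Let $\pi$ be the blow-up of $X$ along $Z$, with exceptional divisor $E$. Then $\sigma_E(\pi^*D)=\sigma_Z(D)=0$, while $\sigma_y(\pi^*D)\geq\sigma_{\pi(y)}(D)>0$ for every $y\in E$.
\end{remark}

Theorem~B also shows that the criterion for a point to lie in $\BB_-(D)$ cannot be made effective, even for a fixed divisor.

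\begin{corollary}
If $k$ is $\overline{\QQ}$ or $\overline{\FF}_p$, then there are a smooth projective variety $X$ and a big divisor $D$ on $X$ such that no algorithm decides whether a given point lies in $\BB_-(D)$. In particular, for $x\in\BB_-(D)$ and $G$ as in Theorem~\ref{known}, the least $m$ with $x\in\Bs|mD+G|$ is not bounded by a computable function on $X(k)$.
\end{corollary}

\begin{proof}
Take a recursively enumerable set of primes that is not recursive and does not contain the characteristic. Apply Theorem~\ref{realization} to the subset of $\PP^1$ consisting of the primitive $\ell$-th roots of unity, for $\ell$ in this set.
\end{proof}

\begin{remark}
Our varieties $X$ have large dimension, and $Z$ is always a proper subvariety, as in \cite{Mus}. We do not know whether, over $\overline{\QQ}$ or $\overline{\FF}_p$, the non-nef locus of a pseudo-effective divisor can contain every closed point of $X$ itself.
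\end{remark}

\end{document}
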